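\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lag}{\mathfrak{L}}
\newcommand{\Her}{\mathfrak{H}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\subjclass[2020]{Primary 53C22; Secondary 53C28, 53D12, 32Q65}
\keywords{Zoll metrics, twistor space, holomorphic disks, Lagrangian surfaces}
\numberwithin{equation}{section}

\title[Twistor spheres of Zoll metrics]{Holomorphic curves and the twistor spheres of Zoll metrics}
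\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LeBrun and Mason associate to a Zoll metric on the $2$-sphere a totally real Lagrangian projective plane in the complement of a conic in $\CP^2$. They conjectured that every such plane homotopic to the standard one is obtained in this way. We show that this is false, and that it fails on an open set of planes which accumulates, in the $C^0$ sense, at the plane of every Zoll metric. We also prove that the space of all such planes is contractible. As an application, every Zoll metric whose plane is docile can be deformed to a round metric through Zoll metrics.
\end{abstract}
\maketitle

\section{Introduction}

A \textit{Zoll metric} on $S^2$ is a Riemannian metric whose geodesics are simple closed curves of equal length. Zoll~\cite{Zoll} found examples of revolution, and Guillemin~\cite{Guillemin} described the deformations of the round metric; see also~\cite{Besse}. LeBrun and Mason~\cite{LM02} showed that the twistor space of a Zoll metric is the complement of a totally real surface $N\simeq\RP^2$ in $\CP^2$. This surface avoids a conic $Q$ and is Lagrangian for a symplectic form defined up to sign on $\CP^2\setminus Q$.

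In the concluding section of~\cite{LM02} they conjectured that the moduli space of Zoll metrics is connected, and that their construction is a bijection from the marked moduli space onto the set of all totally real Lagrangian planes homotopic to the standard one. They suggested a continuity argument, for which one also needs to know that all these planes are isotopic to each other. Rochon~\cite{Rochon} proved that the construction is injective. In~\cite{LM10} it was shown that its image contains the \textit{docile} planes, those which are transverse to every tangent line of $Q$.

Here we settle the surjectivity and the isotopy question. The construction is not surjective: the plane of any Zoll metric can be changed inside an arbitrarily small ball so that neither the new plane nor any plane close to it comes from a Zoll metric, or even from a Zoll projective structure (Theorem~\ref{thm:counter}). On the other hand, the totally real Lagrangian planes form a contractible space (Theorem~\ref{thm:contract}). We deduce that the docile Zoll metrics all lie in the component of the round metric (Theorem~\ref{thm:docile}). We do not decide whether the space of \emph{all} Zoll metrics is connected.

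The method is taken from Mettler's work~\cite{Mettler} on geodesic rigidity. There a compatible conformal connection is viewed as a holomorphic curve whose normal bundle has a degree fixed by the Euler characteristic. Negative degree forces the curve to be unique, and positive degree produces deformations. We use both halves of this idea. The twistor disks have a positive normal bundle and move freely. The Lagrangian surface itself, lifted to a double cover, is a holomorphic curve for an auxiliary almost complex structure, and its normal bundle has degree $-\chi(S^2)=-2$. It is therefore the only such curve, and it can be followed as the auxiliary structure moves in a convex set.

Pseudo-holomorphic curves were used to unknot Lagrangian surfaces by Eliashberg and Polterovich~\cite{EP}, and Hind~\cite{Hind} proved that Lagrangian spheres in $T^*S^2$ are Lagrangian isotopic. These isotopies need not stay totally real for the complex structure relevant here. The description of surfaces annihilated by two $2$-forms as holomorphic curves is well known, see~\cite{Donaldson}, and our deformation argument for them is a variant of McLean's~\cite{McLean}. A twistor correspondence for Zoll magnetic flows was recently developed in~\cite{BP}.

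\section{Zoll metrics and families of holomorphic disks}

This section recalls the correspondence of LeBrun and Mason in the form in which we use it. Everything is smooth, and spaces of forms and submanifolds carry the $C^\infty$ topology. We write $\D\subset\mathbb{C}$ for the open unit disk.

\subsection{The affine quadric}

As in~\cite{LM10}, we work on the double cover of $\CP^2$ branched along $Q$. Let $Y=\CP^1\times\CP^1$, with affine coordinates $(z,w)$, diagonal $\Delta$ and involution $\iota(z,w)=(w,z)$. Then $Y/\iota=\CP^2$ and $\Delta$ is mapped onto $Q$. On $X=Y\setminus\Delta$ we have the nowhere vanishing holomorphic form
$$
\Upsilon=2\i\,\frac{\d z\wedge\d w}{(z-w)^2},\qquad \iota^*\Upsilon=-\Upsilon .
$$
The symplectic form mentioned in the introduction is a multiple of $\Im\Upsilon$.

Let $\Lag$ be the space of embedded $2$-spheres $S\subset X$ such that
$$
\iota(S)=S,\qquad \Im\Upsilon|_S=0,\qquad \Upsilon|_S\ \text{vanishes nowhere}.
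$$
The last condition says that $S$ is totally real. We orient $S$ by $\Upsilon$, so that $\iota$ acts freely on $S$ and reverses the orientation. Every totally real Lagrangian $\RP^2\subset\CP^2\setminus Q$ which is homotopic to the standard one is of the form $S/\iota$ with $S\in\Lag$.

The standard plane corresponds to the graph $S_0=\{w=-1/\ov z\}$ of the antipodal map. On it $\Upsilon$ restricts to the area form of the unit sphere. The manifold $X$ retracts onto $S_0$, and
\begin{equation}\label{eq:top}
H_2(X,\Z)=\Z\,[S_0],\qquad [S_0]\cdot[S_0]=-2,\qquad \int_{S_0}\Upsilon=4\pi .
\end{equation}
Near $\Delta$ we use the coordinates $p=(z+w)/2$ and $q=z-w$, in which $\Upsilon=2\i\,q^{-2}\,\d q\wedge\d p$.

\subsection{Fillings}

A \textit{disk for} $S\in\Lag$ is a smooth map $u:\ov\D\to Y$, holomorphic on $\D$, which satisfies
$$
u(\partial\D)\subset S,\qquad u(-\mu)=\iota(u(\mu)),
$$
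and which meets $\Delta$ only at $\mu=0$, and there transversally. We call $u(0)$ its \textit{centre}, and we identify disks that differ by a rotation of $\D$.

A \textit{filling} of $S$ is a smooth family of disks, one with centre $x$ for each $x\in\Delta$. Thus it is a map $\Psi:Z\to Y$ defined on a bundle $Z\to\Delta$ of closed unit disks. In local trivialisations we write $\Psi(x,\mu)$. We denote the interior of $Z$ by $Z^\circ$ and the disk with centre $x$ by $D_x$.

The following lemma is essentially the inverse construction of~\cite{LM02,LM10}; the description of $Z$ as a blow-up is due to~\cite{Rochon}. We include a proof because we need the form $\alpha$.

\begin{lemma}\label{lem:fill}
Let $\Psi$ be a filling of $S\in\Lag$.
\begin{itemize}
\item[(i)] Away from $\mu=0$ we have $\Psi^*\Upsilon=\d\alpha$, where $\alpha=\mu^{-1}\varphi+\mu\ov\varphi$ and $\varphi$ is a nowhere vanishing local $(1,0)$-form on $\Delta$.
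\item[(ii)] The metric $g_S=4|\varphi|^2$ on $\Delta$ is Zoll. The boundary $\partial Z$ is its unit circle bundle, and the fibres of $\Psi:\partial Z\to S$ are its oriented geodesics.
\item[(iii)] The disks are immersed and $\Psi$ maps $Z^\circ$ diffeomorphically onto $Y\setminus S$. It lifts to a diffeomorphism from $Z$ onto the oriented real blow-up of $Y$ along $S$.
\item[(iv)] Regarded as a form on $X\setminus S$, the form $\Re\alpha\wedge\Im\alpha$ is non-negative on complex lines. It vanishes only on the lines tangent to the disks $D_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\Psi^*\Upsilon=\d\mu\wedge A+B$, where $A$ and $B$ are forms on the base which depend holomorphically on $\mu\neq0$. Since $\iota^*\Upsilon=-\Upsilon$, the form $A$ is even in $\mu$ and $B$ is odd. By transversality $q\circ\Psi$ has a simple zero at $\mu=0$. Hence $A$ has a double pole there, whose leading coefficient is a non-zero multiple of $\d p$. Since $\Upsilon$ is real on $S$, the form $\i\mu A$ is real for $|\mu|=1$. Schwarz reflection now gives
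$$
A=\ov\varphi-\mu^{-2}\varphi
$$
with $\varphi$ as stated. The difference $\Psi^*\Upsilon-\d\alpha$ is closed and contains neither $\d\mu$ nor $\d\ov\mu$, so it does not depend on $\mu$. It is also odd in $\mu$, hence zero. A change of trivialisation multiplies $\mu$ and $\varphi$ by the same function of modulus one, so $\alpha$ and $g_S$ are globally defined.

(ii) On $\partial Z$ the form $\alpha=2\Re(\mu^{-1}\varphi)$ is the tautological form of the unit cotangent bundle of $g_S$. There $\d\alpha=\Psi^*(\Upsilon|_S)$ has rank two, and its kernel is spanned by the geodesic vector field. Thus $\Psi:\partial Z\to S$ is a submersion whose fibres are unions of orbits. The fibres are compact, and they are connected because $S$ is simply connected. So all geodesics are closed. By~\cite{GG} they are simple and of equal length.

(iii) We have
\begin{equation}\label{eq:AA}
\alpha\wedge\ov\alpha=|\mu|^2A\wedge\ov A=\left(|\mu|^{-2}-|\mu|^2\right)\varphi\wedge\ov\varphi .
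\end{equation}
Therefore $\Psi^*(\Upsilon\wedge\ov\Upsilon)\ne0$ for $0<|\mu|<1$. Together with transversality at $\mu=0$, this shows that $\Psi$ is a local diffeomorphism on $Z^\circ$. Over the connected set $Y\setminus S$ it is proper, hence a covering, and over $\Delta$ it has one sheet.

The disks are immersed up to the boundary because $A\neq0$. Write $\mu=\mathrm{e}^{\i\theta}$ on $\partial Z$. The inward derivative of $\Psi$ is $\i\,\partial_\theta\Psi$, which is not tangent to $S$. So each $n\in S$ is a limit of points of $Y\setminus S$ whose preimages tend to $\partial Z$. If $n$ had a preimage in $Z^\circ$, these points would have a second preimage. Hence $\Psi(Z^\circ)=Y\setminus S$, and $\Psi$ lifts smoothly to the blow-up.

The lift sends a point of $\partial Z$ over $n$ to the ray spanned by $\i\,\partial_\theta\Psi$. Identify $T_nS$ with the normal Jacobi fields along the geodesic $n$. Then $\partial_\theta\Psi$ is the field which vanishes at the given point and has unit derivative there. Its direction turns with non-zero speed as the point moves along the geodesic. The lift is therefore a local diffeomorphism along $\partial Z$. As it is bijective on the interior and $Z$ is compact, it is a diffeomorphism.

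(iv) The form $A$ is the contraction of $\Upsilon$ with $\partial_\mu$, so it has type $(1,0)$ on $X\setminus S$. Its kernel is the tangent line of the disk. By~\eqref{eq:AA} we have $2\Re\alpha\wedge\Im\alpha=|\mu|^2\,\i A\wedge\ov A$.
\end{proof}

We now state the result of LeBrun and Mason~\cite{LM02}; see also~\cite{Rochon}. Let $\mathfrak p$ be a projective structure on $S^2$ whose geodesics are embedded circles. Its twistor space, a complex surface fibred over $S^2$ by holomorphic disks, is biholomorphic to $\CP^2\setminus N$ for a totally real surface $N\simeq\RP^2$. The fibres extend to a smooth family of closed disks with boundary on $N$. Each of them represents half the class of a line in $H_2(\CP^2,N)\simeq\Z$, and the points of $N$ correspond to the geodesics. If $\mathfrak p$ is defined by a metric $g$, then the conformal class of $g$ is a section whose image is a conic. In suitable homogeneous coordinates this conic is $Q$, and $N=S/\iota$ with $S\in\Lag$. We call $S$ a \textit{twistor sphere} of $g$.

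\begin{rmk}\label{rmk:LM}
Suppose that $S\in\Lag$ and that $S/\iota$ is the surface $N$ of some Zoll projective structure. Each twistor fibre has intersection number one with $Q$, so it meets $Q$ once and transversally. Hence $Q$ is a holomorphic section of the twistor space, and the preimages of the fibres in $Y$ form a filling of $S$. If $S$ is a twistor sphere of $g$, then $g$ and $g_S$ have the same conformal class and the same geodesics. They therefore differ by a constant factor; compare the proof of~\cite[Theorem~2]{Mettler}.
\end{rmk}

\begin{ex}\label{ex:round}
The disk $\mu\mapsto(\mu,-\mu)$ and its images under the diagonal action of $\mathrm{SO}(3)$ form a filling of $S_0$. The resulting metric is invariant under $\mathrm{SO}(3)$, hence round.
\end{ex}

\section{Deformation and rigidity of holomorphic curves}

\subsection{Disks}

We first show that an immersed disk moves with its centre and with its boundary condition. This is the analogue of Kodaira's theorem used in~\cite{LM02}.

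\begin{lemma}\label{lem:deform}
Let $u$ be an immersed disk for $S\in\Lag$. For $S'\in\Lag$ close to $S$ and $x\in\Delta$ close to $u(0)$, there is exactly one disk for $S'$ close to $u$ with centre $x$. It depends smoothly on $(S',x)$.
\end{lemma}

\begin{proof}
We apply the implicit function theorem to $\iota$-equivariant maps. The linearised problem consists of a tangential and a normal part. The tangential part is surjective, and its equivariant kernel consists of the rotations.

The map $v\mapsto A=\Upsilon(u',v)$ identifies the sections of the normal bundle with the functions having at most a double pole at $0$. The boundary condition is that $\i\mu A$ be real on $\partial\D$, and equivariance means that $A$ is even. This scalar Riemann--Hilbert problem has Maslov index $2$, so it is surjective. Its even solutions are $A=\ov c-c\mu^{-2}$ with $c\in\mathbb{C}$. The number $c$ is a fixed non-zero multiple of the displacement $v(0)\in T_{u(0)}\Delta$. Thus the kernel is mapped isomorphically onto $T_{u(0)}\Delta$.
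\end{proof}

The next lemma is a version of the uniqueness theorem of~\cite{Rochon}, with a different proof.

\begin{lemma}\label{lem:unique}
Suppose that $S\in\Lag$ has a filling. Then every immersed disk $u$ for $S$ with $u(\D)\cap S=\emptyset$ belongs to this filling.
\end{lemma}

\begin{proof}
Along $\partial\D$ the inward derivative of $u$ is not tangent to $S$. By Lemma~\ref{lem:fill}(iii), the map $\tilde u=\Psi^{-1}\circ u$ extends to a smooth map $\ov\D\to Z$. Near $0$ write $\tilde u=(x(\mu),m(\mu))$. The function $x$ is even, so $\d x=O(|\mu|)$. By transversality, $|m|\geq c|\mu|$ for some $c>0$. Hence $a=\tilde u^*\alpha$ is bounded near $0$.

On $\ov\D\setminus\{0\}$ we have $\d a=u^*\Upsilon=0$. Being bounded, $a$ has no period around $0$, so $a=\d h$ for a bounded function $h$. Since $\alpha$ is real on $\partial Z$, Stokes' theorem gives
$$
\int_{\D}\Re a\wedge\Im a=\int_{\partial\D}\Re h\;\Im a=0 .
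$$
By Lemma~\ref{lem:fill}(iv), $u$ is everywhere tangent to the disks of the filling, so $\tilde u$ takes values in one fibre of $Z$. It is a proper holomorphic map to that fibre with a single simple zero at $0$, hence a rotation.
\end{proof}

It follows that a sphere has at most one filling. By Lemma~\ref{lem:deform} and the compactness of $\Delta$, the spheres with a filling form an open subset of $\Lag$, on which $g_S$ depends smoothly on $S$. We also obtain an obstruction.

\begin{prp}\label{prp:obstruction}
Let $u_s$, $s\in[0,1]$, be a continuous path of immersed disks for $S\in\Lag$. If $u_0(\D)$ is disjoint from $S$ and $u_1(\D)$ is not, then $S$ has no filling.
\end{prp}

\begin{proof}
Suppose that $S$ has a filling. The set of $s$ for which $u_s$ belongs to it is closed. It is open by the uniqueness statement of Lemma~\ref{lem:deform}, and it contains $0$ by Lemma~\ref{lem:unique}. So $u_1$ belongs to the filling, contradicting Lemma~\ref{lem:fill}(iii).
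\end{proof}

\subsection{Spheres without a filling}

To apply Proposition~\ref{prp:obstruction}, we push a thin finger of $S$ through one of its own disks.

\begin{thm}\label{thm:counter}
Let $S\in\Lag$ have a filling and let $O\subset X$ be an open set meeting $S$. Then there is a smooth path $S^t\in\Lag$, $t\in[0,1]$, with $S^0=S$ and $S^t=S$ outside $O\cup\iota(O)$, such that no sphere in a neighbourhood of $S^1$ has a filling.
\end{thm}

\begin{proof}
Fix $n\in S\cap O$. Choose holomorphic coordinates $(\xi,\zeta)$ centred at $n$ such that $\{\xi=0\}$ is transverse to $S$ and $\Upsilon=\pm2\i\,\d\xi\wedge\d\zeta$. A graph $\zeta=f(\xi)$ is Lagrangian and totally real if and only if $\partial f/\partial\ov\xi$ is real and non-zero. Near $n$ the sphere $S$ is such a graph. Replacing $\zeta$ by $-\zeta$ if necessary, we may assume that $\partial f/\partial\ov\xi>0$.

Let $\gamma\subset\Delta$ be the geodesic of $g_S$ corresponding to $n$. The disk $D_x$ passes through $n$, or equivalently through $\iota(n)$, if and only if $x\in\gamma$. Choose points $x_\pm$ in the two components of $\Delta\setminus\gamma$. Then choose a closed polydisk
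$$
P=\{|\xi|\le\delta',\ |\zeta|\le2\delta\}\subset O
$$
which is disjoint from $\iota(P)$ and from $D_{x_\pm}$, and such that $S\cap P$ is the graph of $f$ over $|\xi|\le\delta'$, with $|f|<\delta$.

Put $L=\{\xi=0,\ 0<|\zeta|<\delta\}$. This connected curve is not everywhere tangent to the disks of the filling. Otherwise it would lie in one of them. That disk would have $n$ on its boundary and would be tangent to $\{\xi=0\}$ there. The line $\{\xi=0\}$ would then contain a non-zero vector of $T_nS$, contrary to transversality.

At a point where $L$ is transverse to the disks, the projection $Y\setminus S\simeq Z^\circ\to\Delta$ restricts to a local diffeomorphism on $L$. We can therefore find $y\in\Delta\setminus\gamma$ such that the interior of $D_y$ meets $L$ transversally at some point. Join $x_+$ or $x_-$ to $y$ by a path $y_s$, $s\in[0,1]$, in $\Delta\setminus\gamma$. The boundaries of the disks $D_{y_s}$ form a compact $\iota$-invariant set which does not contain $n$. So they avoid $S\cap P\cap\{|\xi|\le r\}$ and its image under $\iota$, for some $0<r<\delta'$.

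Let $0\le\chi\le1$ be a smooth function of $|\xi|$ with $\chi=1$ for $|\xi|\le r/2$ and $\chi=0$ for $|\xi|\ge r$. For $\eps>0$ set
$$
k(\xi)=\frac{2\delta\eps\,\ov\xi}{|\xi|^2+\eps^2}\,\chi(\xi).
$$
Then $|k|\le\delta$. Since $k$ is $\ov\xi$ times a real radial function, $\partial k/\partial\ov\xi$ is real. For $|\xi|\le r/2$ it equals $2\delta\eps^3(|\xi|^2+\eps^2)^{-2}>0$, and for $|\xi|\geq r/2$ it is $O(\eps)$. Hence, for small $\eps$,
$$
\frac{\partial(f+tk)}{\partial\ov\xi}>0\qquad\text{for all }t\in[0,1].
$$
Define $S^t$ by replacing $S\cap P$ with the graph of $f+tk$, and $S\cap\iota(P)$ with the image of this graph under $\iota$. The new graph lies in $P$, so $S^t$ is embedded and belongs to $\Lag$.

All the $D_{y_s}$ are immersed disks for $S^1$, because $S$ has not been changed along their boundaries. The disk $D_{y_0}$ avoids $P\cup\iota(P)$, so its interior is disjoint from $S^1$. Now substitute $\xi=\eps\nu$ with $|\nu|<1$. As $\eps\to0$, the graph of $f+k$ converges smoothly on compact sets to
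$$
\nu\longmapsto\Bigl(0,\ \frac{2\delta\,\ov\nu}{1+|\nu|^2}\Bigr),
$$
which is a diffeomorphism onto $L\cup\{n\}$. For small $\eps$ the interior of $D_{y_1}=D_y$ therefore meets $S^1$ transversally at some point. By Proposition~\ref{prp:obstruction}, $S^1$ has no filling.

Finally, let $S'\in\Lag$ be close to $S^1$. By Lemma~\ref{lem:deform}, the path $D_{y_s}$ deforms to a path of immersed disks for $S'$. The last disk still meets $S'$ in its interior, by transversality. The interior of the first disk is still disjoint from $S'$. Near $\partial\D$ this holds because the inward derivative is not tangent to the sphere, and elsewhere it holds by compactness. So Proposition~\ref{prp:obstruction} applies to $S'$ as well.
\end{proof}

Taking $S=S_0$ and using Remark~\ref{rmk:LM}, we obtain:

\begin{cor}\label{cor:LM}
There is a non-empty open set of totally real Lagrangian embeddings $\RP^2\to\CP^2\setminus Q$, all isotopic to the standard one, none of which arises from a Zoll metric or from a Zoll projective structure. In particular, the correspondence conjectured in~\cite{LM02} does not hold.
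\end{cor}

\begin{rmk}
Locally $f=\partial F/\partial\xi$ for a strictly subharmonic function $F$, and adding $k$ concentrates a small amount of the mass of $F$ near one point. Holomorphic disks attached to such graphs are related to the Hele-Shaw flow in~\cite{RWN}.
\end{rmk}

\subsection{Rigidity of Lagrangian spheres}

Let $\Her$ be the convex set of $\iota$-invariant positive real $(1,1)$-forms on $Y$. These forms need not be closed.

For $\omega\in\Her$, let $\lambda$ be the positive function on $X$ with $(\lambda\omega)^2=(\Re\Upsilon)^2$. The forms $\lambda\omega$, $\Re\Upsilon$ and $\Im\Upsilon$ are the fundamental forms of three anti-commuting almost complex structures, which are orthogonal for one Riemannian metric $G_\omega$. Let $J_\omega$ be the structure belonging to $\Re\Upsilon$. It is compatible with the symplectic form $\Re\Upsilon$ and induces the complex orientation of $X$. For one choice of sign, $\Im\Upsilon\pm\i\lambda\omega$ is a nowhere vanishing $(2,0)$-form for $J_\omega$. Hence $c_1(J_\omega)=0$, and
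\begin{equation}\label{eq:lines}
\text{a $2$-plane is $J_\omega$-complex}\iff\text{$\omega$ and $\Im\Upsilon$ vanish on it.}
\end{equation}

We use three standard facts about pseudo-holomorphic curves, for which we refer to~\cite{Gromov,MS,Sikorav}.
\begin{itemize}
\item In dimension four, distinct simple closed curves have non-negative intersection number. A simple sphere $C$ satisfies $C\cdot C\geq c_1(C)-2$, with equality if and only if it is embedded.
\item On a complete manifold of bounded geometry, with a compatible symplectic form, the area of a closed connected curve bounds its diameter.
\item Spheres of bounded area in a compact set converge, after passing to a subsequence, to a tree of spheres with the same total class. If the limit has only one non-constant component, the convergence is smooth after reparametrisation.
\end{itemize}

\begin{prp}\label{prp:sphere}
For every $\omega\in\Her$ there is exactly one embedded sphere $S_\omega\subset X$ on which both $\omega$ and $\Im\Upsilon$ vanish. It belongs to $\Lag$ and depends smoothly on $\omega$.
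\end{prp}

\begin{proof}
\textit{Uniqueness.} By~\eqref{eq:lines}, such a sphere is a $J_\omega$-holomorphic curve, and $\Re\Upsilon$ is its area form. By~\eqref{eq:top} its class is a positive multiple of $[S_0]$. The adjunction formula shows that its self-intersection number is $-2$, so its class is $[S_0]$. Two distinct such spheres would have intersection number $-2$, which is impossible. Since $\iota$ preserves the two defining conditions, uniqueness implies that the sphere is $\iota$-invariant. Thus it lies in $\Lag$.

\textit{Openness.} Suppose that $S=S_\omega$ exists. Parametrise the nearby invariant spheres by $\iota$-equivariant normal fields $v$, and pull back $\omega$ and $\Im\Upsilon$ to $S$. The first pull-back is an invariant $2$-form. The second is anti-invariant and has integral zero.

Let $\eta$ be the restriction to $S$ of $v\lrcorner\Im\Upsilon$. This identifies the fields $v$ with the anti-invariant $1$-forms on $S$. The restriction of $v\lrcorner\,\omega$ is $\pm\lambda^{-1}{\star\eta}$, where $\star$ is the Hodge star of $G_\omega|_S$. The linearisation of the two pull-backs is therefore
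$$
\eta\longmapsto\bigl(\pm\d(\lambda^{-1}{\star\eta})+b(\eta),\ \d\eta\bigr),
$$
where $b(\eta)=(v\lrcorner\,\d\omega)|_S$ contains no derivatives of $\eta$.

The second component is onto. Since $H^1(S)=0$, its kernel consists of the forms $\eta=\d h$ with $h\circ\iota=-h$. On this kernel the first component, divided by the area form, is an elliptic operator of second order from odd functions to odd functions. It has index zero, because it differs from a self-adjoint operator by lower order terms. It has no term of order zero, so by the maximum principle its kernel contains only constants, and the only odd constant is $0$. The linearisation is thus an isomorphism between the appropriate H\"older spaces. By the implicit function theorem and elliptic regularity, $S_{\omega'}$ exists for all $\omega'$ near $\omega$ and depends smoothly on $\omega'$.

\textit{Closedness.} Let $\omega_j\to\omega$ in $\Her$, and suppose that the spheres $S_{\omega_j}$ exist. They all have area $4\pi$. We claim that they stay in a compact subset of $X$.

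Cover $\Delta$ by finitely many charts $(p,q)$. Around a point $(p_0,q_0)$ with $q_0\ne0$ small, use the coordinates
$$
p'=(p-p_0)/q_0,\qquad q'=(q-q_0)/q_0,\qquad |p'|,|q'|\le\tfrac12 .
$$
In these coordinates $\Upsilon=2\i\,(1+q')^{-2}\d q'\wedge\d p'$. The forms $|q_0|^{-2}\omega_j$ are uniformly positive and uniformly bounded with all derivatives. Since $G_{\omega_j}$ and $J_{\omega_j}$ do not change when $\omega_j$ is rescaled, they are complete and of uniformly bounded geometry. The diameters of the spheres are therefore uniformly bounded. A punctured tubular neighbourhood of $\Delta$ is homotopy equivalent to $\RP^3$, and so has trivial $H_2$. Hence every $S_{\omega_j}$ meets a fixed compact set. This proves the claim.

By~\eqref{eq:top}, every non-constant holomorphic sphere in $X$ has area in $4\pi\Z_{>0}$. So the Gromov limit of a subsequence has a single non-constant component, which is simple and has class $[S_0]$. It is embedded by the adjunction formula, and hence it is $S_\omega$.

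\textit{Existence.} Let $\omega_0$ be the sum of the round area forms of the two factors of $Y$. The antipodal map is an isometry reversing the orientation, so $S_{\omega_0}=S_0$. As $\Her$ is connected, $S_\omega$ exists for all $\omega\in\Her$.
\end{proof}

\begin{thm}\label{thm:contract}
The space $\Lag$ is contractible. In particular, every totally real Lagrangian $\RP^2\subset\CP^2\setminus Q$ which is homotopic to the standard one is isotopic to it through totally real Lagrangian surfaces.
\end{thm}

\begin{proof}
Let $S\in\Lag$. Since $S$ is totally real, the metric induced on $TS$ by $\omega_0$ extends uniquely to a Hermitian metric on $TY|_S=TS\otimes\mathbb{C}$. Its fundamental form is $\iota$-invariant and vanishes on $TS$. Extend this form to a tubular neighbourhood of $S$, interpolate with $\omega_0$ by a cut-off function, and average over $\iota$. The result is a form $\omega(S)\in\Her$ which vanishes on $S$.

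Near any given sphere these choices can be made continuously in $S$. The conditions imposed on $\omega(S)$ are convex, so a partition of unity on the metrisable space $\Lag$ gives a continuous map $S\mapsto\omega(S)$ defined on all of $\Lag$. By Proposition~\ref{prp:sphere} we have $S_{\omega(S)}=S$. Hence
$$
(S,t)\longmapsto S_{(1-t)\omega(S)+t\omega_0}
$$
contracts $\Lag$ to $S_0$.
\end{proof}

\subsection{Docile Zoll metrics}

The tangent lines of $Q$ lift to the two rulings of $Y$. Thus $S/\iota$ is docile if and only if $S\in\Lag$ is the graph of a diffeomorphism $\psi$ of $\CP^1$. Such a $\psi$ is an involution without fixed points, and so it reverses the orientation. We call a Zoll metric \textit{docile} if it has a docile twistor sphere.

We need two known results. First, every docile plane arises from a Zoll projective structure~\cite{LM10}. By Remark~\ref{rmk:LM}, every docile sphere therefore has a filling.

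The second result is the regularity theorem for the reflector antenna problem~\cite{GW,Loeper}. Identify $\CP^1$ with the unit sphere in Euclidean $3$-space, and let $c(x,y)=-\log|x-y|$. For any two smooth positive densities of equal mass, the optimal transport map $T$ for the cost $c$ is a smooth diffeomorphism without fixed points. Moreover, the $1$-form $(\d_xc)(x,T(x))$ is exact.

\begin{thm}\label{thm:docile}
For every positive area form $\rho$ on $\CP^1$ there is exactly one docile sphere $S(\rho)\in\Lag$ whose involution satisfies $\psi^*\rho=-\rho$. Every docile sphere is of this form, and the docile spheres form a contractible space. Every docile Zoll metric is joined to a round metric by a smooth path of docile Zoll metrics.
\end{thm}

\begin{proof}
Let $\omega_\rho\in\Her$ be the sum of the pull-backs of $\rho$ by the two projections $Y\to\CP^1$. Let $T$ be the optimal map from $\rho$ to itself. Its graph lies in $X$. Since $T$ has no fixed points it reverses the orientation, so $T^*\rho=-\rho$. Thus $\omega_\rho$ vanishes on the graph.

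In stereographic coordinates, $c$ equals $-\log|z-w|$ plus a function of $z$ plus a function of $w$. Hence
$$
\d(\d_zc)=\Re\frac{\d z\wedge\d w}{(z-w)^2}=\tfrac12\Im\Upsilon ,
$$
and so $\Im\Upsilon$ vanishes on the graph as well; compare~\cite{KM}. By the uniqueness in Proposition~\ref{prp:sphere}, the graph of $T$ is $S_{\omega_\rho}$. Therefore $S(\rho)=S_{\omega_\rho}$ is docile and depends smoothly on $\rho$. Any docile sphere with $\psi^*\rho=-\rho$ is annihilated by $\omega_\rho$, and so equals $S(\rho)$.

Now let $S$ be a docile sphere with involution $\psi$, and let $\rho_0$ be the round area form. The form $\rho_S=\rho_0-\psi^*\rho_0$ is positive and satisfies $\psi^*\rho_S=-\rho_S$. Hence $S=S(\rho_S)$, and
$$
(S,t)\longmapsto S\bigl((1-t)\rho_S+t\rho_0\bigr)
$$
contracts the space of docile spheres to $S_0$.

Each sphere on such a path has a filling. By Lemmas~\ref{lem:deform} and~\ref{lem:unique}, these fillings depend smoothly on $t$, and so do the Zoll metrics of Lemma~\ref{lem:fill}. If $S$ is a twistor sphere of $g$, the first of these metrics is isometric to a constant multiple of $g$, by Remark~\ref{rmk:LM}. The last one is round, by Example~\ref{ex:round}.
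\end{proof}

\begin{rmk}
The spheres $C^1$-close to $S_0$ are docile and hence have a filling. By Theorem~\ref{thm:counter}, this is no longer true for the spheres which are merely $C^0$-close to $S_0$.
\end{rmk}

\begin{rmk}
By Theorems~\ref{thm:counter} and~\ref{thm:contract}, the twistor spheres of Zoll metrics form an open subset of a contractible space, and this subset is neither closed nor dense. So the isotopy needed for the continuity argument of~\cite{LM02} exists, while the closedness step of that argument fails. It remains open whether every Zoll metric can be deformed to a docile one through Zoll metrics. By Theorem~\ref{thm:docile}, this is equivalent to the connectedness of the moduli space.
\end{rmk}

\end{document}
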